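\documentclass{article}
\usepackage[letterpaper,margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{problem}[theorem]{Problem}
\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\fp}[1]{\langle#1\rangle}
\numberwithin{equation}{section}
\title{Counterexamples to Littlewood-Type Conjectures Over Finite Fields\\ Come From Perfect Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
\noindent The Littlewood Conjecture for Laurent series is open over every finite field. Its $t$-adic variant is open over the finite fields of characteristic 2. This paper does not settle either problem. It proves that, in a given characteristic, each of them is equivalent to its weakest nontrivial case.\\

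\noindent The main theorem describes all counterexamples, in any dimension. Those that miss the optimal constant by a factor of at most $q^r$ are exactly the multiples, by a fixed polynomial of degree $r$, of perfect systems over an extension of $\F_q$ of degree $O(r)$. Consequently, the Littlewood Conjecture holds over all finite fields of a given characteristic if and only if every pair of sequences over such a field has one vanishing block Hankel determinant. Likewise, the $t$-adic conjecture holds over all finite fields of characteristic 2 if and only if every number wall over such a field contains one zero. Both equivalences are quantitative.\\

\noindent The existence of this zero is also proved over $\F_4$. No proof is computer assisted.
\end{abstract}

\section{Introduction}

Let $\F_q$ be the field with $q$ elements. For a nonzero Laurent series $\Theta=\sum_{i\ge -h}s_it^{-i}\in\F_q((t^{-1}))$ with $s_{-h}\neq0$, define the \textbf{degree}, the \textbf{norm} and the \textbf{fractional part} by
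\[
\deg\Theta=h,\qquad |\Theta|=q^{h},\qquad \fp{\Theta}=\sum_{i\ge1}s_it^{-i}.
\]
By convention $\deg 0=-\infty$ and $|0|=0$. In 1963, Davenport and Lewis \cite{DL} considered the following analogue of the \textbf{Littlewood Conjecture} and refuted it over infinite ground fields.

\begin{conjecture}[$LC$]\label{LC}
For all $\Theta_1,\Theta_2\in\F_q((t^{-1}))$,
\[
\inf_{N\in\F_q[t]\setminus\{0\}}|N|\cdot|\fp{N\Theta_1}|\cdot|\fp{N\Theta_2}|=0.
\]
\end{conjecture}

\noindent The \textbf{$t$-adic Littlewood Conjecture} is due to de Mathan and Teuli\'e \cite{dMT}. Below, $|N|_t=q^{-k}$ when $t^k$ is the largest power of $t$ dividing $N$.

\begin{conjecture}[$t$-$LC$]\label{tLC}
For all $\Theta\in\F_q((t^{-1}))$,
\[
\inf_{N\in\F_q[t]\setminus\{0\}}|N|\cdot|N|_t\cdot|\fp{N\Theta}|=0.
\]
\end{conjecture}

\noindent Replacing $t$ with an irreducible polynomial $p(t)$ gives the conjecture known as $p(t)$-$LC$.\\

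\noindent Conjecture \ref{tLC} is now known to be false in odd characteristic. Adiceam, Nesharim and Lunnon \cite{ANL} treated characteristic 3, and Garrett and Robertson \cite{GR} treated characteristics 5, 7 and 11. Adiceam and Badziahin \cite{AB} then covered all characteristics congruent to 3 modulo 4, and Lai and Sprang \cite{LS} covered all odd ones. The size of the exceptional set is studied in \cite{BPZ}. Two problems remain (see \cite{Hofer} for a recent account): $t$-$LC$ in characteristic 2, which is raised in \cite[Section 5]{GR}, and $LC$ over any finite field.\\

\noindent Neither problem is resolved here. The purpose of this paper is to determine the form that every counterexample must take, and thereby to replace each conjecture with an apparently much weaker statement.\\

\noindent It is convenient to handle all of these conjectures together. Fix an integer $n\ge1$ and a set $\D\subset\F_q[t]\setminus\{0\}$ containing 1. For a tuple of Laurent series $\boldsymbol\Theta=(\Theta_1,\dots,\Theta_n)$, a nonzero polynomial $N$ and $D\in\D$, put
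\begin{equation}\label{score}
\sigma_{\boldsymbol\Theta}(N,D)=-n-\deg N-\sum_{i=1}^n\deg\fp{ND\Theta_i}\in\Z\cup\{+\infty\}.
\end{equation}
Thus $|N|\prod_i|\fp{ND\Theta_i}|=q^{-n-\sigma_{\boldsymbol\Theta}(N,D)}$.

\begin{definition}\label{def:bad}
Let $r\ge0$ be an integer and let $L$ be a positive integer or $\infty$. A tuple $\boldsymbol\Theta$ with coefficients in a field $\K\supset\F_q$ is \textbf{$r$-bad up to $L$} if $\sigma_{\boldsymbol\Theta}(N,D)\le r$ for all $N\in\K[t]\setminus\{0\}$ and $D\in\D$ with $\deg(ND)<L$. It is \textbf{perfect up to $L$} if it is $0$-bad up to $L$. The words ``up to $L$'' are dropped when $L=\infty$.
\end{definition}

\noindent The counterexamples to $LC$ are the tuples that are $r$-bad for some $r$, where $n=2$ and $\D=\{1\}$. For $p(t)$-$LC$, take instead $n=1$ and $\D=\{p(t)^k:k\ge0\}$.\\

\noindent Since $\sigma_{\boldsymbol\Theta}(1,1)\ge0$, a perfect tuple is a counterexample with the largest conceivable constant, namely $q^{-n}$. The name comes from Mahler's theory of Hermite--Pad\'e approximation \cite{MahlerPerfect}. Perfect systems underlie Baker's explicit counterexample to $LC$ in characteristic zero \cite{Baker}; see also Roy and Waldschmidt \cite{RW}. The main result shows that, over finite fields, there is no other source of counterexamples.

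\begin{theorem}\label{main}
Let $r\ge1$, let $f\in\F_q[t]$ be a polynomial of degree $r$ coprime to every element of $\D$, and let $m\ge(n+1)(n+2)r$. There exist $B_1,\dots,B_n\in\F_{q^m}[t]$, of degree less than $r$ and depending only on $q,m,n$ and $f$, with the following property. For every $L$ and every $\boldsymbol\Theta\in\F_q((t^{-1}))^n$,
\[
\boldsymbol\Theta\text{ is $r$-bad up to $L$}\quad\Longleftrightarrow\quad
\left(\frac{\Theta_1-B_1}{f},\dots,\frac{\Theta_n-B_n}{f}\right)\text{ is perfect up to $L+r$}.
\]
\end{theorem}

\noindent The polynomials $B_i$ do not depend on $\boldsymbol\Theta$. For $LC$ one may take $f=t^r$. The theorem then provides a fixed pair of words of length $r$ which, written in front of the coefficients of any $r$-bad pair, turns it into a perfect pair. For $t$-$LC$ one may take $f=(t-1)^r$. The $r$-bad sequences over $\F_q$ are then precisely those that are $r^{\text{th}}$ differences of perfect sequences over $\F_{q^{6r}}$.\\

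\noindent Perfection amounts to the non-vanishing of a family of determinants, which yields the next two statements.

\begin{cor}\label{corLC}
Let $\ell$ be a prime. The following are equivalent.
\begin{enumerate}
\item $LC$ holds over every finite field of characteristic $\ell$.
\item For any two sequences $(x_i)_{i\ge1}$ and $(y_i)_{i\ge1}$ over a finite field of characteristic $\ell$, there are integers $a,b\ge0$, not both zero, such that
\[
\det\begin{pmatrix}
(x_{i+j})_{1\le i\le a,\ 0\le j<a+b}\\[2pt]
(y_{i+j})_{1\le i\le b,\ 0\le j<a+b}
\end{pmatrix}=0.
\]
\end{enumerate}
\end{cor}

\noindent The \textit{number wall} of a sequence is the array of its Toeplitz determinants (Definition \ref{def:wall}). By \cite{ANL}, $t$-$LC$ asserts that every number wall contains arbitrarily large squares of zeros. It is enough to find a single zero.

\begin{cor}\label{cortLC}
The following are equivalent.
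\begin{enumerate}
\item $t$-$LC$ holds over every finite field of characteristic 2.
\item The number wall of every infinite sequence over a finite field of characteristic 2 contains a zero.
\end{enumerate}
\end{cor}

\noindent Because the degree $m$ in Theorem \ref{main} is linear in $r$, these equivalences also govern the rate at which the Littlewood product decays. In the setting of either $LC$ or $t$-$LC$, let $\Lambda(q)$ be the supremum of those $L$ for which some tuple over $\F_q$ is perfect up to $L$.

\begin{cor}\label{corrate}
Let $\ell$ be a prime. In either setting, the following are equivalent.
\begin{enumerate}
\item There is $C>0$ such that $\Lambda(q)\le q^C$ for every power $q$ of $\ell$.
\item There is $c>0$ such that, for every power $q$ of $\ell$, every $\boldsymbol\Theta\in\F_q((t^{-1}))^n$ and every integer $L\ge1$,
\[
\min_{\substack{N\neq0,\ D\in\D\\ \deg(ND)<L}}\ |N|\prod_{i=1}^n|\fp{ND\Theta_i}|\ \le\ q^{1-n}L^{-c}.
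\]
\end{enumerate}
\end{cor}

\noindent Statement 2 of Corollary \ref{cortLC} is immediate over $\F_2$. The last result establishes it over the next field.

\begin{theorem}\label{F4}
The number wall of every infinite sequence over $\F_4$ contains a zero.
\end{theorem}

\noindent The proof of Theorem \ref{main} adapts a standard principle from algebraic geometry: a general elementary modification makes a vector bundle on the projective line more balanced. Here infinitely many bundles must be balanced by one modification, and that modification must be defined over a finite field. This is possible because the outcome depends only on a reduced basis taken modulo $f$, for which there are finitely many possibilities. The argument is written in terms of linear algebra and needs no geometry.\\

\noindent Section \ref{sec:corr} expresses Definition \ref{def:bad} through determinants. Section \ref{sec:red} constructs the reduced bases. Theorem \ref{main} and its corollaries are proved in Section \ref{sec:proof}, and Theorem \ref{F4} in Section \ref{sec:F4}. Section \ref{sec:open} lists what remains open.

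\section{The Correspondence Between Counterexamples and Determinants}\label{sec:corr}

Let $\mathbf a=(a_1,\dots,a_n)$ be a tuple of non-negative integers and write $|\mathbf a|=\sum_i a_i$. For $D\in\D$ and $d\ge1$, define a matrix $H_{\boldsymbol\Theta}(D,\mathbf a,d)$ as follows. Its rows are indexed by the pairs $(i,k)$ with $1\le i\le n$ and $1\le k\le a_i$, and its columns by $0\le j<d$. The entry in row $(i,k)$ and column $j$ is the coefficient of $t^{-k-j}$ in $D\Theta_i$. The kernel of this matrix consists of the coefficient vectors of the polynomials $N$ satisfying
\begin{equation}\label{kernel}
\deg N<d\qquad\text{and}\qquad\deg\fp{ND\Theta_i}\le-a_i-1\quad(1\le i\le n).
\end{equation}
The next lemma is well known in the case of $t$-$LC$; compare \cite{ANL}.

\begin{lemma}\label{dict}
The tuple $\boldsymbol\Theta$ is $r$-bad up to $L$ if and only if $H_{\boldsymbol\Theta}(D,\mathbf a,|\mathbf a|-r)$ has trivial kernel whenever $D\in\D$, $|\mathbf a|>r$ and $\deg D+|\mathbf a|\le L+r$.
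\end{lemma}

\begin{proof}
Let $N\ne0$ lie in such a kernel. Then $\deg(ND)<L$, and (\ref{kernel}) gives
\[
\sigma_{\boldsymbol\Theta}(N,D)\ge-n-(|\mathbf a|-r-1)+(|\mathbf a|+n)=r+1.
\]
Conversely, suppose that $\sigma_{\boldsymbol\Theta}(N,D)\ge r+1$ and $\deg(ND)<L$. The quantities $-1-\deg\fp{ND\Theta_i}$ are non-negative, possibly infinite, and have sum at least $\deg N+r+1$. Choose integers $0\le a_i\le-1-\deg\fp{ND\Theta_i}$ with $|\mathbf a|=\deg N+r+1$. Then $\deg D+|\mathbf a|\le L+r$, and (\ref{kernel}) holds with $d=|\mathbf a|-r$.
\end{proof}

\noindent In particular, Definition \ref{def:bad} is unaffected by enlarging $\K$. Moreover, $\boldsymbol\Theta$ is perfect if and only if all the square matrices $H_{\boldsymbol\Theta}(D,\mathbf a,|\mathbf a|)$ are invertible. For $LC$, these are the matrices of Corollary \ref{corLC}.

\begin{definition}\label{def:wall}
The \textbf{number wall} of a sequence $(s_i)$ is the array
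\[
W_{u,v}=\det(s_{v-i+j})_{0\le i,j\le u}\quad(u\ge0),\qquad W_{-1,v}=1.
\]
If the sequence is not doubly infinite, only those entries that involve existing terms are included.
\end{definition}

\noindent For $t$-$LC$ and $\Theta=\sum_{i\ge1}s_it^{-i}$, the square matrices above are the Hankel matrices formed from consecutive terms of $(s_i)$. Reversing the order of the rows turns them into the matrices of Definition \ref{def:wall}. Hence $\Theta$ is perfect if and only if its number wall has no zero. Such sequences are called \textit{zero-avoiding} in \cite{SS}, where they are studied over the integers.

\section{Reduced Bases Attached to a Counterexample}\label{sec:red}

The \textbf{degree} of a nonzero vector $g$ of Laurent series is the largest degree of its entries. Its \textbf{leading vector} is the coefficient of $t^{\deg g}$ in $g$. The following lemma goes back to Mahler \cite{MahlerGeom}. A proof is included because the behaviour under field extension is needed.

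\begin{lemma}\label{reduced}
Let $G\in\mathrm{GL}_{n+1}(\F_q((t^{-1})))$. There is a basis $v_0,\dots,v_n$ of $\F_q[t]^{n+1}$ such that $\sum_j\deg(Gv_j)=\deg\det G$ and
\begin{equation}\label{orth}
\deg\Big(G\sum_j\lambda_jv_j\Big)=\max_j\big(\deg\lambda_j+\deg(Gv_j)\big)
\end{equation}
for every field $\K\supset\F_q$ and all $\lambda_0,\dots,\lambda_n\in\K[t]$.
\end{lemma}

\begin{proof}
Every basis satisfies $\sum_j\deg(Gv_j)\ge\deg\det G$, with equality if and only if the leading vectors of the $Gv_j$ are linearly independent. Choose a basis minimising the left-hand side.

Suppose that its leading vectors satisfy a nontrivial relation with coefficients $\mu_j\in\F_q$. Among the indices with $\mu_j\neq0$, let $k$ maximise $\deg(Gv_j)$. Replacing $v_k$ with
\[
\sum_{\mu_j\neq0}\mu_j\,t^{\deg(Gv_k)-\deg(Gv_j)}v_j
\]
gives a basis with a smaller sum, a contradiction. The leading vectors are therefore independent over $\F_q$, and hence over $\K$. This implies (\ref{orth}).
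\end{proof}

\noindent Given $\boldsymbol\Theta$, $r$, $D$ and $\mathbf a$, let $G_{D,\mathbf a}$ be the linear map
\begin{equation}\label{G}
G_{D,\mathbf a}(N,R_1,\dots,R_n)=\Big(t^{-|\mathbf a|}N,\ t^{a_1-r}(ND\Theta_1-R_1),\ \dots,\ t^{a_n-r}(ND\Theta_n-R_n)\Big).
\end{equation}
It is triangular, and $\deg\det G_{D,\mathbf a}=-nr$. The next lemma is the only point in the construction at which the Littlewood inequality is used.

\begin{lemma}\label{range}
Let $\boldsymbol\Theta\in\F_q((t^{-1}))^n$ be $r$-bad up to $L$, and let $\deg D+|\mathbf a|\le L+r$. Let $v_0,\dots,v_n$ be the basis given by Lemma \ref{reduced} for $G=G_{D,\mathbf a}$, and put $d_j=-\deg(Gv_j)$. Then
\[
0\le d_j\le r\quad\text{for all }j,\qquad\text{and}\qquad\sum_{j=0}^n(r-d_j)=r.
\]
\end{lemma}

\begin{proof}
Lemma \ref{reduced} gives $\sum_jd_j=nr$, which is the stated equality. It remains to prove that $d_j\le r$ for every $j$, as the equality then forces $d_j\ge0$.

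Write $v_j=(N,R_1,\dots,R_n)$. If $N=0$, then some $R_i$ is nonzero, so $\deg(Gv_j)\ge a_i-r\ge-r$. Suppose now that $N\ne0$ and $d_j\ge r+1$. By (\ref{G}),
\[
\deg N\le|\mathbf a|-r-1\qquad\text{and}\qquad\deg(ND\Theta_i-R_i)\le-a_i-1\quad(1\le i\le n).
\]
Hence $|\mathbf a|>r$, and $N$ lies in the kernel of $H_{\boldsymbol\Theta}(D,\mathbf a,|\mathbf a|-r)$. This contradicts Lemma \ref{dict}.
\end{proof}

\section{Turning a Counterexample Into a Perfect System}\label{sec:proof}

The proof of Theorem \ref{main} has two parts. The first chooses the polynomials $B_i$ with no reference to $\boldsymbol\Theta$. The second verifies that they have the required property.

\subsection*{Part 1: Choosing the Polynomials}

For a field $\K\supset\F_q$, let $A_\K=\K[t]/(f)$. This is a $\K$-algebra with basis $1,t,\dots,t^{r-1}$. Let $\mathcal C$ be the set of tuples $\mathbf c=(c_0,\dots,c_n)$ of non-negative integers with sum $r$.

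\begin{definition}
A vector $y=(y_0,\dots,y_n)\in A_\K^{n+1}$ is \textbf{$\mathbf c$-generic} if the $r$ elements
\[
t^ky_j\qquad(0\le j\le n,\ 0\le k<c_j)
\]
form a basis of $A_\K$ over $\K$.
\end{definition}

\begin{lemma}\label{universal}
Let $\K=\F_{q^m}$ with $m\ge(n+1)(n+2)r$. There exist $B_1,\dots,B_n\in A_\K$ such that $M(1,B_1,\dots,B_n)^T$ is $\mathbf c$-generic for every $\mathbf c\in\mathcal C$ and every $M\in\mathrm{GL}_{n+1}(A_{\F_q})$.
\end{lemma}

\begin{proof}
Let $\Delta_{\mathbf c}(y)$ be the determinant of the elements $t^ky_j$ in the basis $1,\dots,t^{r-1}$. It is a polynomial of degree $r$ in the coordinates of $y$, with coefficients in $\F_q$. It is not the zero polynomial, because the vector with $y_j=t^{c_0+\dots+c_{j-1}}$ is $\mathbf c$-generic. If $\mathrm{Nm}(h)$ denotes the determinant of multiplication by $h$ modulo $f$, then
\begin{equation}\label{homog}
\Delta_{\mathbf c}(hy)=\mathrm{Nm}(h)\,\Delta_{\mathbf c}(y).
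\end{equation}

Fix $\mathbf c$ and $M$, and regard
\[
P_{\mathbf c,M}(B)=\Delta_{\mathbf c}\big(M(1,B_1,\dots,B_n)^T\big)
\]
as a polynomial in the $nr$ coefficients of $B_1,\dots,B_n$. Its degree is at most $r$. To see that it is nonzero, work over an algebraic closure of $\F_q$. Both $\Delta_{\mathbf c}(Mz)$ and $\mathrm{Nm}(z_0)$ are nonzero polynomials in the coordinates of $z=(z_0,\dots,z_n)$, so there is a point $z$ at which neither vanishes. Then $z_0$ is a unit, and (\ref{homog}) shows that $P_{\mathbf c,M}(z_1/z_0,\dots,z_n/z_0)\ne0$.

There are at most $(n+1)^r\le q^{nr}$ choices of $\mathbf c$ and at most $q^{(n+1)^2r}$ choices of $M$. Since $r<q^r$, the product of all the $P_{\mathbf c,M}$ is a nonzero polynomial of degree at most
\[
r\,q^{nr}q^{(n+1)^2r}<q^{(n+1)(n+2)r}\le q^m.
\]
A nonzero polynomial of degree less than $\#\K$ takes a nonzero value at some point with coordinates in $\K$. Any such point gives the required $B_1,\dots,B_n$.
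\end{proof}

\subsection*{Part 2: Verifying Perfection}

\begin{proof}[Proof of Theorem \ref{main}]
Put $\K=\F_{q^m}$. Represent the elements $B_i$ of Lemma \ref{universal} by polynomials of degree less than $r$, and set $\Xi_i=(\Theta_i-B_i)/f$ and $\boldsymbol\Xi=(\Xi_1,\dots,\Xi_n)$.\\

\noindent Suppose first that $\boldsymbol\Xi$ is perfect up to $L+r$. One has $\fp{ND\Theta_i}=\fp{NfD\Xi_i}$. So whenever $N\neq0$ and $\deg(ND)<L$,
\begin{equation}\label{easy}
\sigma_{\boldsymbol\Theta}(N,D)=\sigma_{\boldsymbol\Xi}(Nf,D)+r\le r.
\end{equation}
That is, $\boldsymbol\Theta$ is $r$-bad up to $L$.\\

\noindent Conversely, suppose that $\boldsymbol\Theta$ is $r$-bad up to $L$. Fix $D\in\D$ and $\mathbf a\ne0$ with $\deg D+|\mathbf a|\le L+r$, and let $N\in\K[t]$ lie in the kernel of $H_{\boldsymbol\Xi}(D,\mathbf a,|\mathbf a|)$. By Lemma \ref{dict}, it is enough to show that $N=0$.\\

\noindent\textbf{Step 1: A short vector.} By (\ref{kernel}), $\deg N<|\mathbf a|$, and there are $P_i\in\K[t]$ with $\deg(ND\Xi_i-P_i)<-a_i$. Put $R_i=NDB_i+fP_i$ and $v=(N,R_1,\dots,R_n)^T$. Then
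\[
ND\Theta_i-R_i=f\,(ND\Xi_i-P_i)
\]
has degree less than $r-a_i$. It follows from (\ref{G}) that $\deg(G_{D,\mathbf a}v)<0$.

Let $v_j$ and $d_j$ be as in Lemma \ref{range}, and write $v=\sum_j\lambda_jv_j$ with $\lambda_j\in\K[t]$. By (\ref{orth}),
\begin{equation}\label{short}
\deg\lambda_j<d_j\le r\qquad(0\le j\le n).
\end{equation}

\noindent\textbf{Step 2: Reduction modulo $f$.} Let $V\in\mathrm{GL}_{n+1}(\F_q[t])$ have columns $v_0,\dots,v_n$. As $D$ is coprime to $f$, the matrix
\[
M=V^{-1}\,\mathrm{diag}(1,D,\dots,D)\bmod f
\]
belongs to $\mathrm{GL}_{n+1}(A_{\F_q})$. Put $y=M(1,B_1,\dots,B_n)^T$. Since $v\equiv N(1,DB_1,\dots,DB_n)^T$ modulo $f$,
\begin{equation}\label{cong}
\lambda_j=Ny_j\quad\text{in }A_\K\qquad(0\le j\le n).
\end{equation}
By Lemma \ref{range}, the tuple $\mathbf c$ with $c_j=r-d_j$ lies in $\mathcal C$. By Lemma \ref{universal}, $y$ is $\mathbf c$-generic.\\

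\noindent\textbf{Step 3: Duality.} For $g\in A_\K$, let $\rho(g)$ be the coefficient of $t^{r-1}$ in the representative of $g$ of degree less than $r$. The pairing $(g,h)\mapsto\rho(gh)$ is non-degenerate: if $g\ne0$ is represented by a polynomial of degree $e<r$, then $\rho(t^{r-1-e}g)\neq0$.

For $0\le k<c_j$, inequality (\ref{short}) gives $\deg(t^k\lambda_j)\le(c_j-1)+(d_j-1)=r-2$. Hence, by (\ref{cong}),
\[
\rho(N\cdot t^ky_j)=\rho(t^k\lambda_j)=0.
\]
The elements $t^ky_j$ form a basis of $A_\K$, so $N=0$ in $A_\K$. By (\ref{cong}) again, $f$ divides every $\lambda_j$. Now (\ref{short}) forces every $\lambda_j$ to vanish. Therefore $v=0$, and in particular $N=0$.
\end{proof}

\noindent Two features of the theorem cannot be improved. First, (\ref{easy}) shows that a multiple of a perfect tuple by a polynomial of degree $r'$ is $r'$-bad. So a tuple that is not $(r-1)$-bad requires $\deg f\ge r$.\\

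\noindent Second, some extension of the ground field is necessary. If a sequence over $\F_3$ has no zero in rows 0 and 1 of its number wall, then $s_i=\pm1$ and $s_{i-1}s_{i+1}\neq s_i^2$. Hence $s_{i+1}=-s_{i-1}$, and row 2 vanishes. Thus $t$-$LC$ has no perfect counterexample over $\F_3$, although it has a counterexample by \cite{ANL}.

\subsection*{Proofs of the Corollaries}

\begin{proof}[Proof of Corollaries \ref{corLC} and \ref{cortLC}]
By Section \ref{sec:corr}, statement 2 says in each case that there is no perfect tuple over a finite field of the given characteristic. A perfect tuple is a counterexample, so 1 implies 2.

If 1 fails, then some tuple over some $\F_q$ is $r$-bad for some $r\ge1$. Apply Theorem \ref{main} with $L=\infty$, taking $f=t^r$ for $LC$ and $f=(t-1)^r$ for $t$-$LC$. This produces a perfect tuple over a finite extension of $\F_q$, so 2 fails.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corrate}]
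Denote the minimum in statement 2 by $q^{-n}\mu$, so that $\mu\le1$. Assume 2. A tuple that is perfect up to a finite $L$ has $\mu=1$, whence $1\le qL^{-c}$. Therefore $\Lambda(q)\le q^{1/c}$.

Assume 1, and put $\kappa=(n+1)(n+2)$ and $c=1/(C\kappa)$. There is nothing to prove if $\mu=0$. Otherwise, let $r$ be the least positive integer with $\mu\ge q^{-r}$. Then $\boldsymbol\Theta$ is $r$-bad up to $L$, and $\mu\le q^{1-r}$. By Theorem \ref{main},
\[
L\le\Lambda(q^{\kappa r})\le q^{C\kappa r}.
\]
Thus $q^{-r}\le L^{-c}$, and $\mu\le qL^{-c}$.
\end{proof}

\section{Number Walls Over $\F_4$}\label{sec:F4}

A number wall without zeros is governed by a single recurrence, the Desnanot--Jacobi identity. This is the First Frame Constraint of \cite[Section 2]{GR}:
\begin{equation}\label{FC}
W_{u,v}^2=W_{u-1,v}W_{u+1,v}+W_{u,v-1}W_{u,v+1}\qquad(u\ge0).
\end{equation}
Over $\F_4$, taking discrete logarithms makes this recurrence linear.

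\begin{proof}[Proof of Theorem \ref{F4}]
Suppose that an infinite sequence over $\F_4$ has no zero in its number wall. By compactness, there is a doubly infinite sequence all of whose finite blocks occur in the given one. Its number wall has no zero either.

Write $\F_4^*=\{1,\omega,\omega^2\}$ and $W_{u,v}=\omega^{w(u,v)}$ with $w(u,v)\in\Z/3\Z$. Let $\partial_u^2$ and $\partial_v^2$ denote the centred second differences in the two variables. For $u\ge0$, equation (\ref{FC}) reads
\[
\omega^{\partial_u^2w}+\omega^{\partial_v^2w}=1.
\]
The only way to write 1 as a sum of two elements of $\F_4^*$ is $\omega+\omega^2$. Therefore $\varepsilon=\partial_v^2w$ takes the values $\pm1$ on the rows $u\ge0$, where it also equals $-\partial_u^2w$. On row $-1$ it vanishes. The two second differences commute, so $\partial_u^2\varepsilon+\partial_v^2\varepsilon=0$ for $u\ge0$. In other words, the values of $\varepsilon$ at the four neighbours of a cell sum to its value at that cell, modulo 3.

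Say that two cells \textbf{agree} if $\varepsilon$ takes the same value on them. Counting signs gives two rules.
\begin{itemize}
\item[(A)] A cell in row 0 agrees with exactly two of its three neighbours in rows 0 and 1.
\item[(B)] A cell in a row $u\ge1$ agrees with exactly one of its neighbours, or with all four.
\end{itemize}
In particular, no cell in a row $u\ge1$ agrees with its left and right neighbours but not with the cell above. Call such a cell \textbf{forbidden}.

Split row 0 into maximal runs of equal signs. By (A), every run has length at least 2. Also by (A), the cell beneath an end of a run agrees with that end, whereas the cell beneath an interior cell of a run disagrees with it.

A run of length at least 5, finite or not, has three consecutive interior cells, and so creates a forbidden cell in row 1. Next, the cell beneath an end of a run disagrees with the cell beneath the adjacent end of the next run. By (B), it agrees with the cell above it and with no other. This excludes runs of length 2. It also shows that the column through an end of sign $+$ begins $+,+,-$, and that the column through an end of sign $-$ begins $-,-,+$.

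Consider a run of length 4, say of sign $+$. Rule (B) forces the signs in the left array below, one row after another. The outer columns belong to the adjacent runs.
\[
\begin{array}{c|c|cccc|c}
u=0&-&+&+&+&+&-\\
u=1&-&+&-&-&+&-\\
u=2&+&-&+&+&-&+\\
u=3& &-&-&-&-&
\end{array}
\qquad\qquad
\begin{array}{c|c|ccc|c}
u=0&-&+&+&+&-\\
u=1&-&+&-&+&-\\
u=2&+&-&-&-&+\\
u=3&-&+&-&+&-\\
u=4& &+&+&+&
\end{array}
\]
Indeed, a cell agrees with the cell beneath it precisely when it agrees with none or with all of its other three neighbours. The middle cells of row 3 in the left array are forbidden.

Hence every run has length 3. The same rule now forces the right array, whose outer entries in row 3 come from applying the computation to the adjacent runs. The middle cell of row 4 is forbidden. This contradiction completes the proof.
\end{proof}

\noindent Equivalently, the infimum in Conjecture \ref{tLC} is at most $4^{-2}$ for every series over $\F_4$. Theorem \ref{F4} does not prove $t$-$LC$ over $\F_2$ or $\F_4$, because Corollary \ref{cortLC} calls for the same conclusion over arbitrarily large fields.

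\section{Open Problems}\label{sec:open}

By Corollary \ref{cortLC} and the compactness argument of Section \ref{sec:F4}, the characteristic 2 problem takes the following form, in which windows of zeros no longer appear.

\begin{problem}\label{prob}
Is there a finite field $\K$ of characteristic 2 and an array $(W_{u,v})_{u\ge-1,\,v\in\Z}$ of nonzero elements of $\K$ that satisfies (\ref{FC}) and has $W_{-1,v}=1$ for all $v$?
\end{problem}

\noindent A negative answer proves $t$-$LC$ over all finite fields of characteristic 2, and a positive answer gives a counterexample over $\K$. Any proof of a negative answer must use the characteristic, since Theorem \ref{main} applies to the counterexamples of \cite{LS}.\\

\noindent For $LC$, the corresponding question is whether $\Lambda(q)$ is finite for every $q$. For any one value of $q$, finiteness can be confirmed by a terminating search. Corollary \ref{corrate} motivates a sharper question.

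\begin{problem}
For $LC$, is $\Lambda(q)$ bounded by a power of $q$?
\end{problem}

\noindent Finally, Theorem \ref{main} moves counterexamples to larger fields and gives no way of moving them to smaller ones. It therefore leaves open the possibility, mentioned in \cite[Section 5]{GR}, that $t$-$LC$ holds over $\F_2$ and fails over a finite extension.

\begin{thebibliography}{99}
\bibitem{AB} F.~Adiceam and D.~Badziahin, \textit{On the $P(t)$-adic Littlewood conjecture in characteristics $\ell\equiv3\pmod 4$}, Adv. Math. 503 (2026), 111213.
\bibitem{ANL} F.~Adiceam, E.~Nesharim and F.~Lunnon, \textit{On the $t$-adic Littlewood conjecture}, Duke Math. J. 170 (2021), 2371--2419.
\bibitem{BPZ} D.~Badziahin, V.~Pavlenkov and E.~Zorin, \textit{Positive logarithmic Hausdorff measures of exceptional sets for the $p$-adic and $t$-adic Littlewood conjectures}, arXiv:2608.22078.
\bibitem{Baker} A.~Baker, \textit{On an analogue of Littlewood's Diophantine approximation problem}, Michigan Math. J. 11 (1964), 247--250.
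\bibitem{DL} H.~Davenport and D.~J.~Lewis, \textit{An analogue of a problem of Littlewood}, Michigan Math. J. 10 (1963), 157--160.
\bibitem{GR} S.~Garrett and S.~Robertson, \textit{Counterexamples to the $p(t)$-adic Littlewood conjecture over small finite fields}, Math. Comp. 95 (2026), 1961--1986.
\bibitem{Hofer} R.~Hofer, \textit{Hankel matrix decompositions and digital sequences over function fields}, arXiv:2610.12691.
\bibitem{LS} L.~Lai and J.~Sprang, \textit{On the $P(t)$-adic Littlewood conjecture in odd characteristics}, arXiv:2606.00633.
\bibitem{MahlerGeom} K.~Mahler, \textit{An analogue to Minkowski's geometry of numbers in a field of series}, Ann. of Math. 42 (1941), 488--522.
\bibitem{MahlerPerfect} K.~Mahler, \textit{Perfect systems}, Compositio Math. 19 (1968), 95--166.
\bibitem{dMT} B.~de Mathan and O.~Teuli\'e, \textit{Probl\`emes diophantiens simultan\'es}, Monatsh. Math. 143 (2004), 229--245.
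\bibitem{RW} D.~Roy and M.~Waldschmidt, \textit{Parametric geometry of numbers in function fields}, Mathematika 63 (2017), 1114--1135.
\bibitem{SS} C.~Shallit and J.~Shallit, \textit{A sequence over an integer alphabet of size 8 with all nonzero shifted Hankel determinants}, arXiv:2612.10148.
\end{thebibliography}
\end{document}
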